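# Families in Weyl groups and Springer representations in all characteristics

Claude

*Autonomous unpublished manuscript*

## 1. The function $c^p:\operatorname{Irr}W\to\mathbf N$

**1.1.** Let $G$ be a simply connected, almost simple group over an algebraically closed field $\mathbf k$ of arbitrary characteristic $p\ge0$, with Weyl group $W$. For a unipotent class $C$ and $u\in C$, let $d_C$ be the dimension of the Springer fibre $\mathcal B_u$. Let $E_C$ be the $W$-module $H^{2d_C}(\mathcal B_u,\bar{\mathbf Q}_l)$, normalized so that the regular class gives the unit representation. The sets $\operatorname{Irr}_CW$ of irreducible constituents of the $E_C$ form the *Springer partition* of $\operatorname{Irr}W$. We put $\gamma^p(E)=d_C$ for $E\in\operatorname{Irr}_CW$. For good $p$ these data are the same as for $p=0$.

Lusztig [L20] proposed a way of recovering the function $\gamma^p$, the Springer partition and the modules $E_C$ from families and the $a$-function, for good $p$. He verified it for exceptional types and postponed the classical types. For bad $p$ he conjectured a formula for $\gamma^p$.

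We show that all three objects can be recovered for every $G$ and every $p$. In particular we prove the conjecture, after a correction which is necessary in three cases (see 1.8). In §5 we treat the other blocks of the generalized Springer correspondence for complex classical groups.

**1.2.** Let $U$ be a Weyl group and let $E'\in\operatorname{Irr}U$. The generic degree of $E'$ has lowest term $q^{a_{E'}}/m_{E'}$. Let $b_{E'}$ be the least degree in which $E'$ occurs in the symmetric algebra of the reflection representation.

On a family $\phi$ (see [L84, Ch. 4]) the $a$-function has a constant value $a_\phi$. One member $E'_\phi$, the special one, has $b=a_\phi$, and the others have $b>a_\phi$. For $E'\in\phi$ put $n_{E'}=m_{E'_\phi}/m_{E'}$. We call $U$ *classical* if it has no irreducible factor of exceptional type; then all $n_{E'}$ are $1$. The sign representation is denoted by $\epsilon$.

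We use the following standard facts ([GP00, 5.2, 6.5], [L15, 2.1, 2.2]).

(a) If $U$ is a reflection subgroup of $W$, every constituent of $\operatorname{Ind}_U^WE'$ has $b\ge b_{E'}$. Suppose that $E'$ occurs only once in degree $b_{E'}$, as special representations do. Then exactly one constituent has $b=b_{E'}$, and its multiplicity is $1$. It is denoted by $j_U^W(E')$.

(b) Let $U$ be a parabolic subgroup of $\tilde U$ and let $\phi$ be a family of $U$. The constituents of the $\operatorname{Ind}_U^{\tilde U}E'$, $E'\in\phi$, have $a\ge a_\phi$. Those with $a=a_\phi$ lie in one family.

(c) We have $b_E\ge\gamma^p(E)$ for all $E$. The member $E_C^1$ of $\operatorname{Irr}_CW$ attached to the constant local system has $b=d_C$, and occurs once in that degree.

**1.3.** Let $T$ be a maximal torus, $R$ the set of roots, $V=\mathbf Q\otimes\operatorname{Hom}(T,\mathbf k^*)$ and $V^*$ the dual space. As in [L15, 1.1], for $(e,e')\in V\times V^*$ let
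$$R_{e,e'}=\{\alpha\in R;\ \langle e,\check\alpha\rangle\in\mathbf Z,\ \langle\alpha,e'\rangle\in\mathbf Z\},$$
and let $W_{e,e'}$ be its Weyl group.

Let $\mathcal Y^0$ be the set of groups $W_{e,0}$. These are the conjugates of the groups $W_K$ of [L20], the images in $W$ of the finite parabolic subgroups of the affine Weyl group of dual type. For $p>0$ let
$$\mathcal Y^p=\{W_{e,e'};\ \langle\alpha,e'\rangle\in\mathbf Z[1/p]\text{ for all }\alpha\in R\}\supset\mathcal Y^0.$$

We now apply the definitions of [L20, 1.3] to $\mathcal Y^p$. Given $E\in\operatorname{Irr}W$, consider the pairs $(U,E')$ such that $U\in\mathcal Y^p$, $E'\in\operatorname{Irr}U$ and $E$ appears in $\operatorname{Ind}_U^WE'$. Let $c^p_E$ be the maximum of $a_{E'}$ over these pairs. Let $\Gamma^p(E)$ be the set of pairs attaining it, and let $N^p_E$ be the maximum of $n_{E'}$ on $\Gamma^p(E)$.

Relate $E_1$ to $E_2$ if there are $(U,E'_1)\in\Gamma^p(E_1)$ and $(U,E'_2)\in\Gamma^p(E_2)$ with $E'_1,E'_2$ in one family. The classes of the equivalence relation so generated are the *$c^p$-families*.

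**Theorem 1.4.** *Let $G$ and $p$ be arbitrary.*

(a) *$c^p_E=\gamma^p(E)$ for all $E\in\operatorname{Irr}W$.*

(b) *The $c^p$-families are the sets $\operatorname{Irr}_CW$.*

(c) *$E_C=\sum_{E\in\operatorname{Irr}_CW}N_E^pE$ for every unipotent class $C$.*

**1.5.** For $U\in\mathcal Y^p$ and $E'\in\operatorname{Irr}U$, let $\mathcal J(E')$ be the part of $\operatorname{Ind}_U^WE'$ formed by the constituents $E$ with $c^p_E=a_{E'}$. A pair $(U,\phi)$, with $\phi$ a family of $U$, is *adapted* to a $c^p$-family $\mathfrak f$ if there is a subset $\phi_*\subset\phi$ such that:

- $\mathcal J$ restricts to a bijection $\phi_*\to\mathfrak f$;
- $\mathcal J$ vanishes on $\phi-\phi_*$;
- $n_{E'}=N^p_{\mathcal J(E')}$ for $E'\in\phi_*$.

A family is *rigid* if its special member does not appear in the representation induced from any special representation of a proper parabolic subgroup with the same $a$ and $m$. Both notions are from [L20].

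**Theorem 1.6.** *For every $G$, every $p$ and every $c^p$-family $\mathfrak f$, there is a pair $(U,\phi)$ adapted to $\mathfrak f$ with $U\in\mathcal Y^p$ and $\phi$ rigid.*

For $G$ exceptional and $p=0$, these two theorems are [L20, 1.4, 1.9]. We take that case as known.

**1.7.** A parabolic subgroup of a member of $\mathcal Y^p$ is again a member: add to $e$ a generic vector fixed by that subgroup.

Conversely, every $W_{e,e'}\in\mathcal Y^p$ is parabolic in a member of maximal rank. Indeed, extend a base of $R\cap\mathbf QR_{e,e'}$ to a base of $R$. Keep the values of $e$ and $e'$ on the old simple coroots and roots, and replace by $0$ their values on the new ones. The resulting pair has the required property.

By 1.2(b), it follows that $c^p$ and the $c^p$-families do not change if only the members of $\mathcal Y^p$ of maximal rank are used.

**1.8.** The conjecture [L20, 3.4(a)] is 1.4(a) for bad $p$, with $\mathcal Y^p$ replaced by a set $\mathcal X^p$. Outside type $E_8$, this set consists of all $W_{e,e'}$ of maximal rank. In type $E_8$ one omits $A_2^4$ if $p=2$. One omits $D_6A_1^2$ (printed there as $D_6A_2$), $D_4^2$ and $A_3^2A_1^2$ if $p=3$. No set is specified for $p=5$.

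Inspection of the affine Dynkin diagrams shows that $\mathcal X^p$ is the set of members of $\mathcal Y^p$ of maximal rank, except for
$$(G_2,\,p=2),\qquad(F_4,\,p=3),\qquad(E_7,\,p=3).$$
Apart from these cases the conjecture therefore follows from 1.4(a) and 1.7.

In these three cases it is false as printed. There $\mathcal X^p$ is the set of members of $\mathcal Y^{p'}$ of maximal rank, where $p'$ is the other bad prime. So it yields $\gamma^{p'}$ instead of $\gamma^p$. On $1_3$, $4_8$, $84_{15}$ respectively, $\gamma^{p'}$ has the values $3,8,15$ and $\gamma^p$ has the values $1,6,14$ (see 4.1).

**1.9.** We shall prove the following two statements. In the second, $\mathcal J$ is formed with $\gamma^p$ in place of $c^p$.

(A) *Let $U\in\mathcal Y^p$ and let $\phi$ be a family of $U$. The constituents $E$ of the $\operatorname{Ind}_U^WE'$, $E'\in\phi$, satisfy $\gamma^p(E)\ge a_\phi$. Those with $\gamma^p(E)=a_\phi$ lie in a single set $\operatorname{Irr}_CW$.*

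(B) *For every $C$ there are $U\in\mathcal Y^p$ and a family $\phi$ of $U$, with $a_\phi=d_C$, such that $\mathcal J$ maps a subset of $\phi$ bijectively onto $\operatorname{Irr}_CW$ and vanishes on the rest of $\phi$.*

By 1.2(c), the set in (A) contains $j_U^W(E'_\phi)$.

Statement (A) gives $c^p\le\gamma^p$, and (B) gives $c^p\ge\gamma^p$. Then (A) shows that each $c^p$-family lies in one $\operatorname{Irr}_CW$, and (B) shows that each $\operatorname{Irr}_CW$ lies in one $c^p$-family. Thus (A) and (B) imply 1.4(a),(b).

Conversely, (A) follows from 1.4(a),(b), and (B) follows from these and 1.6. So both hold for exceptional types when $p=0$. In type $A$ we have $\gamma^p=a$, all members of $\mathcal Y^p$ are parabolic, and families and the sets $\operatorname{Irr}_CW$ are singletons. There (A) is 1.2(b), and (B) holds with $U=W$.

For types $B,C,D$, §2 proves (A) for $p=0$ and (B) for all $p$. In §3 we deduce (A) for $p>0$ in all types. The exceptional types are completed in §4.

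## 2. Symbols

**2.1.** Let $W_n$ be the group of signed permutations of $n$ letters, and let $W'_n$ be the subgroup of elements with an even number of sign changes. The irreducible representations $[\lambda]$ of $W_n$ are indexed by the bipartitions $\lambda=(\alpha,\beta)$ of $n$. The unit is $[(n),\emptyset]$ and the sign is $[\emptyset,(1^n)]$. Put $\bar\lambda=(\beta,\alpha)$. On $W'_n$ we have $[\lambda]\cong[\bar\lambda]$. This restriction is irreducible unless $\lambda=\bar\lambda$ and $n>0$, when it splits into two halves.

Fix a large integer $M$. For an integer $r\ge1$ and a real $s\ge0$, the *symbol* $z_{r,s}(\lambda)$ is the array with two rows
$$z(i,+)=\alpha_i+s-ri,\qquad z(i,-)=\beta_i-ri\qquad(1\le i\le M).$$
Consecutive entries of a row differ by an integer $\ge r$, and the last entries are $s-rM$ and $-rM$. Any array with these properties is a symbol.

Let $F(z)=\sum\min(z(x),z(y))$, the sum being over unordered pairs of distinct positions. Put
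$$a_{r,s}(\lambda)=F(z_{r,s}(\lambda))-F(z_{r,s}(\emptyset,\emptyset)).$$
Two bipartitions are *$(r,s)$-similar* if their symbols have the same multiset of entries.

**2.2.** We recall the known descriptions of families and of the Springer correspondence in this notation.

(a) ([L84, 4.5, 4.6].) For $W_n$, the $a$-function is $a_{1,1}$ and the families are the $(1,1)$-similarity classes. For $W'_n$, a constituent of $[\lambda]$ has $a=a_{1,0}(\lambda)$. The families are given by the $(1,0)$-similarity classes, except that each half of a split $[\lambda]$ is a family by itself.

(b) ([L84a, §§12, 13], [LS85].) For $G$ of type $B_n$, $C_n$ or $D_n$, the function $\gamma^p$ and the Springer partition have the same description, with $(r,s)$ as follows.

| | $B_n$ | $C_n$ | $D_n$ |
|---|---|---|---|
| $p\ne2$ | $(2,2)$ | $(2,1)$ | $(2,0)$ |
| $p=2$ | $(4,2)$ | $(4,2)$ | $(4,0)$ |

Each $E_C$ is multiplicity free.

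**Lemma 2.3.** *Let $s_1,\dots,s_r$ lie in an interval $[h,h+1]$ with $h\in\mathbf N$, and let $s=\sum s_j$. Let $\lambda^j$ be a bipartition of $n_j$, and put $n=\sum n_j$, $z^j=z_{1,s_j}(\lambda^j)$. Call the tuple $(\lambda^j)$* aligned *if for no two positions $x,y$ do the numbers $z^j(x)-z^j(y)$ take both signs.*

*If $[\lambda]$ appears in $\operatorname{Ind}_{\prod W_{n_j}}^{W_n}(\boxtimes_j[\lambda^j])$, then*
$$a_{r,s}(\lambda)\ge\sum_ja_{1,s_j}(\lambda^j).$$
*Equality holds if and only if the tuple is aligned and $\lambda=\sum_j\lambda^j$ (sum part by part). The representation $[\sum_j\lambda^j]$ always appears with multiplicity $1$.*

*Proof.* Put $\mu=\sum\lambda^j$, so that $z_{r,s}(\mu)=\sum z^j$. We have $\min(\sum u_j,\sum v_j)\ge\sum\min(u_j,v_j)$, with equality exactly when the $u_j-v_j$ do not take both signs. Hence $F(\sum z^j)\ge\sum F(z^j)$, with equality exactly for aligned tuples. The hypothesis on the $s_j$ makes the tuple of empty bipartitions aligned. This proves the assertions about $a_{r,s}$ for $\lambda=\mu$.

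By the Littlewood–Richardson rule, $[\mu]$ appears once. For any other constituent $[\lambda]$, each of the two partitions of $\lambda$ has the same size as the corresponding partition of $\mu$ and is dominated by it. It remains to show that $a_{r,s}(\lambda)>a_{r,s}(\mu)$.

Let $S_k(z)$ be the sum of the $k$ largest entries of $z$. Then $F(z)=\sum_k(S_{2M}(z)-S_k(z))$. Moreover $S_k(z)$ is the maximum, over $i+i'=k$, of the sum of the first $i$ entries of one row and the first $i'$ entries of the other. Hence $S_k(z_{r,s}(\lambda))\le S_k(z_{r,s}(\mu))$, with equality for $k=2M$. So $a_{r,s}(\lambda)\ge a_{r,s}(\mu)$.

If equality held, the two symbols would have the same entries. This is impossible: by strict convexity, the sum of the squares of the entries is smaller for $\lambda$ than for $\mu$. ∎

**2.4.** Let $(\lambda^j)$ be aligned with sum $\lambda$. Any ordering of the positions which makes $z_{r,s}(\lambda)$ weakly decreasing does the same for every $z^j$. This has two consequences.

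(a) The similarity class of $\lambda$ is determined by those of the $\lambda^j$.

(b) The tuple is determined by $\lambda$ and the similarity classes of the $\lambda^j$.

**2.5.** Let $G$ and $(r,s)$ be as in 2.2(b), and let $n=n_1+\dots+n_r$. For $j\le s$ put $s_j=1$ and $U_j=W_{n_j}$. For $j>s$ put $s_j=0$ and $U_j=W'_{n_j}$. Let $U=\prod U_j$.

Take $e,e'$ with coordinates in $\{0,\frac12\}$, and with $e'=0$ if $r=2$. Grouping the coordinates according to the values of $e,e'$ shows that $U\in\mathcal Y^0$ if $r=2$, and $U\in\mathcal Y^2$ if $r=4$. Every member of $\mathcal Y^0$ of maximal rank is conjugate to such a $U$ with $r=2$.

Say that a tuple $(\lambda^j)$ *lies over* $E'\in\operatorname{Irr}U$ if $E'$ occurs in the restriction of $\boxtimes[\lambda^j]$. Inducing $E'$ to $\prod W_{n_j}$ gives the sum of these $\boxtimes[\lambda^j]$, each once. So 2.3 gives:

(a) The multiplicity of $[\lambda]$ in $\operatorname{Ind}_U^{W_n}E'$ is $0$ if $a_{r,s}(\lambda)<a_{E'}$. If $a_{r,s}(\lambda)=a_{E'}$, it is the number of aligned tuples over $E'$ with sum $\lambda$.

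For $W=W'_n$ this multiplicity is the sum of the multiplicities in $\operatorname{Ind}_U^WE'$ of the one or two constituents of $[\lambda]$.

Let $E'$ run over a family $\phi$. A tuple lies over at most one member of $\phi$. By 2.4, the $\lambda$ with $a_{r,s}(\lambda)=a_\phi$ which occur are all similar, and each occurs just once in $\bigoplus_{E'\in\phi}\operatorname{Ind}_U^{W_n}E'$. In particular, if such a $[\lambda]$ splits on $W$, only one of its halves occurs. This proves (A) for $U$. By 1.7 and 1.2(b), (A) follows for all of $\mathcal Y^0$ when $p=0$.

**2.6.** In this subsection $r\ge1$ and $s\ge0$ are arbitrary integers, and $s_j=\lceil(s-j+1)/r\rceil$. This agrees with 2.5. Let $\Lambda$ be an $(r,s)$-similarity class. We construct an aligned decomposition of each $\lambda\in\Lambda$.

Arrange the common multiset of entries in increasing order. Cut it into *strings*, the maximal runs in which consecutive entries differ by less than $r$. For every $\lambda\in\Lambda$, the entries of a string alternate between the two rows. An entry occurring twice forms a string by itself, which we call trivial.

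The least entry is $t_0=-rM$. For an integer $t\ge t_0$, let $t_*$ be the largest number $\le t$ which is the lowest entry of a string. Give $t$ the colour $j\in\{1,\dots,r\}$ such that $t-t_*\equiv j-1\pmod r$. Put
$$\theta_j(t)=-M+\#\{t';\ t_0\le t'<t,\ t'\text{ has colour }j\}.$$
The $\theta_j$ are weakly increasing, and $\sum_j\theta_j(t)=t$. They have three further properties.

(i) *If $t,t'$ are entries with $t-t'\ge r$, then $\theta_j(t)>\theta_j(t')$ for all $j$.* Indeed, $[t',t)$ contains $r$ consecutive integers with the same $t_*$. This is clear if $t,t'$ are in one string. Otherwise take the $r$ integers just below the string of $t$.

(ii) *$\theta_j(-rM)=-M$ and $\theta_j(s-rM)=s_j-M$.* Indeed, since $M$ is large, the entries below $s-rM$ are multiples of $r$. So the colours repeat cyclically on $[t_0,s-rM)$.

(iii) *If $t$ is the lowest entry of a nontrivial string, no other entry has the same value of $\theta_1$.* For higher entries this holds because $t$ has colour $1$. For lower entries it follows from (i).

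By (i) and (ii), applying $\theta_j$ to the entries of $z_{r,s}(\lambda)$ gives a symbol $z_{1,s_j}(\lambda^j)$. The tuple $(\lambda^j)$ is aligned and has sum $\lambda$. The similarity class of $\lambda^j$, and hence its size $n_j$, depends only on $\Lambda$.

By (iii), $\lambda^1$ determines the row of the lowest entry of each nontrivial string. By alternation it determines $\lambda$. So we have:

(a) The map $\lambda\mapsto\lambda^1$ is injective on $\Lambda$. If $s=0$, it commutes with $\lambda\mapsto\bar\lambda$.

**2.7.** We prove (B) in types $B,C,D$. Let $\Lambda$ be the similarity class attached to $C$ by 2.2(b). Apply 2.6, and let $U$ be the group of 2.5 with the resulting $n_j$. Let $\phi$ be the family of $U$ given by the similarity classes of the $\lambda^j$, choosing one half wherever $[\lambda^j]$ splits on $U_j$. Then $a_\phi=d_C$ by 2.3.

For $\lambda\in\Lambda$, the tuple $(\lambda^j)$ lies over exactly one $E'(\lambda)\in\phi$. By 2.4 and 2.5(a), for $E'\in\phi$ the part of $\operatorname{Ind}_U^{W_n}E'$ with $a_{r,s}=a_\phi$ is
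$$\sum_{\lambda\in\Lambda,\ E'(\lambda)=E'}[\lambda].$$

If $s>0$, then $U_1=W_{n_1}$, so $E'(\lambda)$ determines $\lambda^1$. By 2.6(a) it determines $\lambda$, and (B) follows.

If $s=0$, the same argument shows that the fibres of $\lambda\mapsto E'(\lambda)$ are the sets $\{\lambda,\bar\lambda\}$. This gives (B) unless $\Lambda=\{\lambda\}$ with $\lambda=\bar\lambda$. In that case $\mathcal J(E'(\lambda))$ is one half of $[\lambda]$. Conjugating $(U,\phi)$ by an element of $W_n-W'_n$ gives the other half.

In types $A,B,C,D$ all $n_{E'}$ are $1$ and each $E_C$ is multiplicity free. So 1.4(c) and the last condition of 1.5 follow as soon as (A) and (B) are known. Rigidity is provided by the next lemma.

**Lemma 2.8.** *Assume (A). If (B) holds for $C$ with $U$ classical, then it holds with $U$ classical and $\phi$ rigid.*

*Proof.* Suppose that $\phi$ is not rigid. We find a proper parabolic subgroup $U''$ of $U$ and a family $\phi''$ of $U''$ such that induction, truncated by the $a$-function, is a bijection $\phi''\to\phi$. By (A) and transitivity of induction, $(U'',\phi'')$ then satisfies (B), and we conclude by induction on the rank.

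To find $(U'',\phi'')$ we may assume $U$ irreducible. Take $U''$ and a special $E''$ as in the definition of rigidity, and let $\phi''$ be the family of $E''$. In classical types $m$ is constant on families, and it equals $1$ exactly on the singletons. Comparing lowest terms of generic degrees gives
$$1/m_{E''}=\sum_{E';\ a_{E'}=a_{E''}}(E':\operatorname{Ind}E'')/m_{E'}.$$
This settles the case $m=1$.

If $m>1$, then $U$ is $W_n$ or $W'_n$, and $U''$ is the product of a smaller group of the same kind with symmetric groups. By shrinking the latter we may assume that $E''$ is $\epsilon$ on them. Truncated induction is then a composition of steps, each adding $1$ to a certain number of the largest entries of a symbol [L84, 4.5, 4.6].

Such a step either separates two equal entries, creating two new unrepeated entries, or is a bijection between similarity classes. A value $m>1$ determines the number of unrepeated entries. Hence only steps of the second kind occur. ∎

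## 3. Specialization

**3.1.** In this section $p>0$ and $G$ is of any type. Let $e'\in V^*$ satisfy $\langle\alpha,e'\rangle\in\mathbf Z[1/p]$ for all $\alpha\in R$. Multiplying $e'$ by an integer prime to $p$ does not change $R_{e,e'}$. So we may assume that $p^Ne'$ is a cocharacter for some $N$.

Let $\mathcal O$ be a complete discrete valuation ring of characteristic $0$ with residue field $\mathbf k$, containing a primitive $p^N$-th root of unity $\zeta$. Let $\mathbf G\supset\mathbf T$ be the split group and torus over $\mathcal O$ with special fibres $G\supset T$. The subscripts $\eta$ and $s$ denote geometric generic and special fibres.

The point $x=(p^Ne')(\zeta)\in\mathbf T(\mathcal O)$ reduces to $1$. Since $\mathbf G$ is simply connected, the centralizer $H$ of $x$ in $\mathbf G_\eta$ is connected. Its Weyl group is $W_x=W_{0,e'}$, which is the stabilizer of $x$ in $W$.

**Proposition 3.2.** *For every unipotent class $C'$ of $H$ there is a unipotent class $C$ of $G$, with $d_C=d_{C'}$, having the following property. If $E'\in\operatorname{Irr}_{C'}W_x$, then every constituent of $\operatorname{Ind}_{W_x}^WE'$ lies in $\operatorname{Irr}_{C_1}W$ for some class $C_1\subset\bar C$.*

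*Proof.* Let $\Psi$ be the nearby cycle functor over $\mathcal O$ [SGA7]. It commutes with proper direct images, and $\Psi(\bar{\mathbf Q}_l)=\bar{\mathbf Q}_l$ on smooth $\mathcal O$-schemes.

Let $\tilde{\mathbf G}$ be the scheme of pairs $(g,B)$, where $B$ is a Borel subgroup containing $g$. It has a proper map $\pi$ to $\mathbf G$ and a smooth map $\vartheta$ to $\mathbf T$. The complexes $K_\eta=R\pi_{\eta*}\bar{\mathbf Q}_l$ and $K_s=R\pi_{s*}\bar{\mathbf Q}_l$ carry the Springer actions of $W$, and $\Psi(K_\eta)=K_s$.

This identification is $W$-equivariant. Indeed, $\pi$ is a $W$-torsor over the regular semisimple open subscheme. And an endomorphism of the intersection cohomology complex $K_s$ is determined by its restriction to that open set.

Let $Y$ be the fibre of $\mathbf G\to\mathbf T/W$ through $x$. As a set, $Y_s$ is the unipotent variety $\mathcal U$ of $G$, while $Y_\eta=\mathbf G_\eta\times^Hx\,\mathcal U_H$. The inverse image of $Y_\eta$ under $\pi$ is the disjoint union of the $\vartheta^{-1}(y)_\eta$ for $y\in Wx$. Accordingly
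$$K_\eta|_{Y_\eta}=\bigoplus_{y\in Wx}K_y.$$
By the usual reduction to the centralizer of the semisimple part (compare [L15, 2.2]), $W$ permutes the summands transitively and $W_x$ preserves $K_x$. With this action, $K_x$ is the equivariant complex on $Y_\eta$ corresponding to the Springer complex on $\mathcal U_H$.

Consider the composition
$$K_s|_{\mathcal U}=\Psi(K_\eta)|_{\mathcal U}\longrightarrow\Psi(K_\eta|_{Y_\eta})\longrightarrow\Psi(K_x).$$
The first arrow is the base change morphism. It is functorial, hence $W$-equivariant. The second arrow comes from the projection, and is $W_x$-equivariant.

The composition is obtained by applying $R\pi_*$ to the base change morphism for the constant sheaf and the closed immersion $\vartheta^{-1}(x)\subset\tilde{\mathbf G}$. Both of these schemes are smooth over $\mathcal O$. Since $x$ reduces to $1$, the special fibre of $\vartheta^{-1}(x)$ is $\pi^{-1}(\mathcal U)$ as a set. Hence the composition is an isomorphism.

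Let $\nu$ be the number of positive roots. By Springer theory [L84a],
$$K_s|_{\mathcal U}[2\nu]=\bigoplus_EE\otimes P_E,\qquad K_x[2\nu]=\bigoplus_{E'}E'\otimes P'_{E'}.$$
Here $P_E$ is the simple perverse sheaf attached to $E$. For $E'\in\operatorname{Irr}_{C'}W_x$, the sheaf $P'_{E'}$ is simple perverse, and its support is the closure of the $\mathbf G_\eta$-class of $xv$, $v\in C'$. That class has dimension $\delta=2\nu-2d_{C'}$. Taking isotypic parts gives
$$\Psi(P'_{E'})\cong\bigoplus_E\operatorname{Hom}_{W_x}(E',E)\otimes P_E.\tag{a}$$

After enlarging $\mathcal O$, the class of $xv$ is defined over the fraction field. Let $Z$ be its closure in $\mathbf G$. By (a), $Z_s$ contains the support of every $P_E$ with $E$ in $\operatorname{Ind}E'$. Thus $Z_s$ is a nonempty closed union of unipotent classes. By flatness it has pure dimension $\delta$. It remains to show that $Z_s$ is irreducible.

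Let $C$ be a class which is dense in a component of $Z_s$, so that $d_C=d_{C'}$. Take $E'=E^1_{C'}$. The constant sheaf on $Z_\eta$ embeds in the lowest cohomology sheaf $\mathcal H^{-\delta}(P'_{E'})$. The constant sheaf on $Z_s$ embeds in $R^0\Psi(\bar{\mathbf Q}_l)$, because $Z$ is the closure of its generic fibre. By left exactness it therefore embeds in $\mathcal H^{-\delta}\Psi(P'_{E'})$.

By (a), the restriction of this last sheaf to $C$ is a sum of the local systems attached to those $E\in\operatorname{Irr}_CW$ which appear in $\operatorname{Ind}E'$. One of them must be constant. Hence $E^1_C$ appears in $\operatorname{Ind}E^1_{C'}$. By 1.2(a),(c) we get $E^1_C=j_{W_x}^W(E^1_{C'})$, and this determines $C$. ∎

**3.3.** We deduce (A) for $p>0$. Let $U=W_{e,e'}\in\mathcal Y^p$ and let $\phi$ be a family of $U$. Then $U\subset W_x$, and $U$ belongs to the set $\mathcal Y^0$ formed for $H$. Statement (A) holds for $H$, since it holds in characteristic $0$ for each simple factor.

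Let $E$ appear in $\operatorname{Ind}_U^WE''$ with $E''\in\phi$. Choose a constituent $E'$ of $\operatorname{Ind}_U^{W_x}E''$ such that $E$ appears in $\operatorname{Ind}_{W_x}^WE'$. By 3.2 and (A) for $H$,
$$\gamma^p(E)\ge\gamma^0(E')\ge a_\phi.$$
If $\gamma^p(E)=a_\phi$, the class $C'$ of $E'$ is determined by $(U,\phi)$. The class of $E$ is then the class $C$ attached to $C'$ in 3.2. This proves (A).

Theorems 1.4 and 1.6 are now proved in types $A,B,C,D$.

## 4. Exceptional types

**4.1.** Let $G$ be exceptional and $p>0$. Representations are named as in the tables of [L20]: $d_b$ has dimension $d$ and $b$-invariant $b$.

By Spaltenstein's determination of the Springer correspondence [S85] (see also [L22, §2]), the $E_C$ are obtained from those in characteristic $0$ as follows. A few representations, which we call *moved*, are deleted from the $E_C$ containing them. Each of them either forms a *new* $E_C$ by itself, with $d_C=b_E$, or is added with coefficient $1$ to another $E_C$, which we call *enlarged*. All other coefficients and all other $d_C$ are unchanged. The complete list of changes is given below, with the added terms in bold.

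| type, $p$ | new $E_C$ | enlarged $E_C$ |
|---|---|---|
| $G_2$, $3$ | $1_3$ | none |
| $F_4$, $2$ | $9''_6,\ 4''_7,\ 4_8,\ 2''_{16}$ | $9_2+2'_4+\mathbf{2''_4}$; $\ 8''_9+\mathbf{1''_{12}}$ |
| $E_7$, $2$ | $84_{15}$ | $105_6+\mathbf{15_7}$ |
| $E_8$, $2$ | $1050_{10},\ 840_{14},\ 168_{24},\ 972_{32}$ | $700_6+300_8+\mathbf{50_8}$; $\ 4200_{15}+\mathbf{700_{16}}$ |
| $E_8$, $3$ | $175_{12}$ | none |

The moved $E$ are exactly those with $\gamma^p(E)>\gamma^0(E)$.

A reflection subgroup of $W$ which is not classical is either $W$ or of type $E_6$, $E_7$, $E_6A_1$, $E_6A_2$ or $E_7A_1$. All of these lie in $\mathcal Y^0$. Hence:

(a) Every $U\in\mathcal Y^p-\mathcal Y^0$ is classical.

We now prove (B) for each class $C$.

**4.2.** Suppose that $E_C$ is neither new nor enlarged. Take the rigid adapted pair given by [L20, 1.9] for the corresponding class in characteristic $0$. Since $\gamma^p\ge\gamma^0$, the only change in $\mathcal J$ is that the moved representations are replaced by $0$. So the pair satisfies (B) for $C$.

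Suppose that $E_C=E$ is new. By [L05, 1.4], in the form stated in [L15, 1.5, 2.5], we have $E=j_U^W(E'_\phi)$ for some $U\in\mathcal Y^p$ and some family $\phi$. The other members of $\phi$ have $b>b_E$, so $E$ does not appear when they are induced. By (A), the pair $(U,\phi)$ satisfies (B). Since $\gamma^0(E)<a_\phi$, we have $U\notin\mathcal Y^0$, so $U$ is classical.

There remain the five enlarged classes, all with $p=2$. By (A), it suffices to find $(U,\phi)$ with $a_\phi=d_C$ and the following property: each $E\in\operatorname{Irr}_CW$ appears exactly once in $\bigoplus_{E'\in\phi}\operatorname{Ind}_U^WE'$, and different $E$ come from different $E'$.

**4.3. Type $F_4$.** By 4.1, the diagram automorphism $\tau$ of $W$ permutes the $E_C$. The line $c=9$ of [L20, 2.5] gives a pair with $U$ of type $B_4$ for $8'_9+1_{12}$. The group $\tau(U)$ is $W_{0,e'}$ for some $e'$ of order $2$. So applying $\tau$ gives a pair for $8''_9+1''_{12}$.

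For $9_2+2'_4+2''_4$ take $U=W_2\times W_2\subset\tau(W(B_4))$, a member of $\mathcal Y^2$. Take $\phi=\psi\boxtimes\psi$, where $\psi=\{\theta,\chi',\chi''\}$ is the family of $W_2$ with $a=1$. Here $\theta$ is the reflection representation. Each of $\chi',\chi''$ is $-1$ on the reflections of one length and $1$ on the others.

Since $9_2=S^2V-1$, its restriction to $U$ is $\theta\boxtimes\theta$ plus representations which are trivial on one factor.

Each of $2'_4,2''_4$ comes from a quotient $S_3$ of $W$ which kills the reflections of one length. The four reflections of the other length in $U$ commute, so they map to a single transposition. Hence the two restrictions are $1+\chi'\boxtimes\chi'$ and $1+\chi''\boxtimes\chi''$, in some order. This gives the required property.

**4.4. The classes $105_6+15_7$ and $4200_{15}+700_{16}$.** Write $E_C=F_0+F$ and $d=d_C$. Then $b_{F_0}=d$ and $b_F=d+1$.

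We use the line $c=5$ of [L20, 2.3] in the first case, and the line $c=14$ of [L20, 2.2] in the second. They give a group $W_K$ of type $D_4A_1^2$, respectively $D_6A_1$, and a family $\psi$ of $W_K$ with three members. The special member has $b=d-1$ and the other two have $b=d$. The representation $F$ appears exactly once in $\bigoplus_{E''\in\psi}\operatorname{Ind}_{W_K}^WE''$, and it comes from a nonspecial member.

Adjoin the reflection in a root orthogonal to $K$. This gives $U$ of type $D_4A_1^3$, respectively $D_6A_1^2$. It belongs to $\mathcal Y^2$, as one sees by taking $R_{0,e'}$ of type $D_6A_1$, respectively $D_8$. It contains $-1$, which acts on an irreducible representation of $U$ or of $W$ by $(-1)^b$.

Let $\phi=\psi\boxtimes\epsilon$, so that $a_\phi=d$. We have
$$\operatorname{Ind}_{W_K}^UE''=E''\boxtimes1+E''\boxtimes\epsilon.$$
For nonspecial $E''$, the first term has the wrong parity for $F$. So $F$ has the same multiplicity in $\operatorname{Ind}_U^W(E''\boxtimes\epsilon)$ as in $\operatorname{Ind}_{W_K}^WE''$. The special member of $\phi$ also has the wrong parity for $F$. Thus $F$ appears exactly once, and comes from a nonspecial member of $\phi$.

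By (A), $j_U^W(E'_\phi)$ now lies in $\operatorname{Irr}_CW$, so it is $F_0$. By 1.2(a), $F_0$ comes from no other member of $\phi$.

**4.5. The class $700_6+300_8+50_8$.** Take $U$ of type $D_4\times D_4$, with $R_{0,e'}$ of type $D_8$. Let $\psi=\{\mathbf8,\mathbf6,\mathbf2\}$ be the family of $D_4$ with $a=3$, its members being named by their dimensions. Their $b$-invariants are $3,4,4$. Take $\phi=\psi\boxtimes\psi$.

For $E\in\operatorname{Irr}_CW$ and $X,X'\in\psi$, put $\mu_E(X,X')=(E:\operatorname{Ind}_U^W(X\boxtimes X'))$. By parity this is $0$ if exactly one of $X,X'$ is $\mathbf8$.

Inducing $\epsilon$ from $A_2$ to $D_4$ gives $\mathbf8+\mathbf6$ plus terms with $a>3$. By (A), the latter terms cannot contribute to $E$. So
$$\mu_E(X,\mathbf8)+\mu_E(X,\mathbf6)=(E:\operatorname{Ind}_{D_4\times A_2}^W(X\boxtimes\epsilon)).$$
By the line $c=6$ of [L20, 2.2], the right side is $1$ for $(E,X)=(700_6,\mathbf8)$ and for $(300_8,\mathbf6)$. It is $0$ in all other cases; for $50_8$ this is because $\gamma^0(50_8)=5<6$.

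The same holds with the two factors interchanged. Hence, for $(X,X')\ne(\mathbf2,\mathbf2)$, the only nonzero multiplicities are
$$\mu_{700_6}(\mathbf8,\mathbf8)=\mu_{300_8}(\mathbf6,\mathbf6)=1.$$

Finally, $\mathbf2=j_{A_1^4}^{D_4}(\epsilon)$. So $j_U^W(\mathbf2\boxtimes\mathbf2)$ is the Macdonald representation $j_{A_1^8}^W(\epsilon)$. This has dimension $50$ (see [GX24]), so it is $50_8$. By 1.2(a), $\operatorname{Ind}_U^W(\mathbf2\boxtimes\mathbf2)$ contains $50_8$ once, and contains neither $700_6$ nor $300_8$.

This completes the proof of (B), and hence of 1.4(a),(b).

**4.6.** We prove 1.4(c) and 1.6 for exceptional types.

If $E$ is not moved, then $\Gamma^p(E)$ consists of $\Gamma^0(E)$ together with pairs whose group is not in $\mathcal Y^0$. These extra pairs have $n_{E'}=1$ by 4.1(a). So $N^p_E=N^0_E$.

If $E$ is moved, no pair in $\Gamma^p(E)$ has $U\in\mathcal Y^0$. So $N^p_E=1$.

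In both cases $N^p_E$ is the coefficient of $E$ in $E_C$, by 4.1 and [L20, 1.4(c)]. This proves 1.4(c).

The pairs inherited from characteristic $0$ in 4.2 are rigid, and they keep the property $n_{E'}=N^p_E$. For a new or enlarged class, $U$ is classical and all coefficients of $E_C$ are $1$. So the last condition of 1.5 holds, and 2.8 provides a rigid pair. This proves 1.6. ∎

## 5. Other blocks

**5.1.** Let $\mathbf k=\mathbf C$. In [L20a], Lusztig attaches a weighted affine Weyl group $\mathcal W$ to each block of the generalized Springer correspondence. Its quotient by the translations is the relative Weyl group of the block. On the irreducible representations of this quotient he defines a function $c$ and an equivalence relation $\sim$, as in 1.3. The definition uses the maximal parabolic subgroups of $\mathcal W$, with their weighted $a$-functions and families. The relation between $c$ and Springer fibres is established there for exceptional types and conjectured for classical types.

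For classical $G$ the groups $\mathcal W$ are listed in [L20a, 5.3, 5.4]. If $\mathcal W$ is trivial or has constant weights, $c$ and $\sim$ are given by Theorem 1.4, up to a scalar factor.

In the other cases the quotient is $W_n$, and the maximal parabolic subgroups are the products $W_{n_1}\times W_{n_2}$ with $n_1+n_2=n$. The transpositions have weight $\rho$, and the sign change in the $j$-th factor has weight $\rho s_j$. Putting $s=s_1+s_2$, one of the following holds:

- $\rho=1$, $s$ is an integer, $s_1=\lceil s/2\rceil$ and $s_2=\lfloor s/2\rfloor$;
- $\rho=2$, $s_1\in\mathbf N$ and $s_2=s_1\pm\frac12>0$.

When $s_1=0$ the first factor is $W'_{n_1}$ instead. The case $n_1=1$ then gives a nonmaximal parabolic subgroup, which may be allowed by the weighted form of 1.2(b).

On the $j$-th factor the $a$-function is $\rho\,a_{1,s_j}$ and the families are the $(1,s_j)$-similarity classes [L03, Ch. 22, 23], with the convention of 2.2(a) for $W'_{n_1}$.

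**Proposition 5.2.** *We have $c_{[\lambda]}=\rho\,a_{2,s}(\lambda)$, and the classes of $\sim$ are the $(2,s)$-similarity classes.*

*Proof.* Lemma 2.3 gives $c_{[\lambda]}\le\rho\,a_{2,s}(\lambda)$. By 2.3 and 2.4(a), it suffices to write each $\lambda$ as an aligned sum $\lambda^1+\lambda^2$, in such a way that the similarity classes of the $\lambda^j$ depend only on that of $\lambda$. For $\rho=1$ this is 2.6.

Let $\rho=2$. The two rows of $z=z_{2,s}(\lambda)$ lie in different cosets of $\mathbf Z$, so $\lambda$ is alone in its similarity class. Let $t_1<\dots<t_{2M}$ be the entries. Each gap $t_{i+1}-t_i$ is either $\frac12$ or at least $\frac32$. Two consecutive gaps cannot both be $\frac12$.

At the position of $t_k$ put
$$z^1=-M+\#\{i<k;\ t_{i+1}-t_i>1\},\qquad z^2=z-z^1.$$
Both are weakly increasing in $k$. Along each row both decrease by positive integers.

The entries of $z$ below $s-2M$ are $-2M,-2M+2,\dots$. Since $s=2s_1\pm\frac12$, the last entries of $z^1$ are $s_1-M$ and $-M$. Those of $z^2$ are therefore $s_2-M$ and $-M$. So $z^j=z_{1,s_j}(\lambda^j)$ for an aligned pair $(\lambda^1,\lambda^2)$ with sum $\lambda$. ∎

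**5.3.** The generalized Springer correspondence for these blocks is described by the same symbols ([L84a, §§12, 13] for $\rho=1$; [LS85, §§4, 5] for the spin blocks, $\rho=2$). Two representations belong to the same unipotent class exactly when they are $(2,s)$-similar. If $[\lambda]$ belongs to $C$, then $d_C-d_{C_0}=\rho\,a_{2,s}(\lambda)$, where $C_0$ is the class of the Levi subgroup carrying the cuspidal local system.

So 5.2 says that $c_E=d_C-d_{C_0}$, and that $\sim$ is the relation of belonging to the same class.

## 6. Comments

**6.1.** Statements (A) and (B) give an induction theorem over $\mathbf Z$, by descending induction on $k$. The span of the $E$ with $\gamma^p(E)\ge k$ is generated by the $\operatorname{Ind}_U^WE'$ with $U\in\mathcal Y^p$ and $a_{E'}\ge k$.

Also, the algorithm of [L86, §24] for the principal block needs only $\gamma^p$ and the Springer partition. By 1.4 its input can be computed from the root system and $p$, in bad characteristic too.

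**6.2.** Parts of the characteristic $0$ case are close to earlier work. The inequality $c^0\le\gamma^0$ is indicated in [L20, 3.2], and a closure version is [AA07, 4.3]. The opposite inequality is essentially the faithfulness theorem of Ciubotaru, Mason-Brown and Okada [CMO1, 3.0.4], which has a version for blocks in [CMO2]. See also [GH08]. The idea of decomposing a symbol as a sum goes back to Lusztig (see [L09]). The colouring in 2.6 is designed to give the bijection required in 1.6, and to work for $p=2$.

For bad $p$, the description of the representations $E_C^1$ by $j$-induction is due to Lusztig [L05], [L15]. The results above extend it to all of $\operatorname{Irr}W$.

Nearby cycles were used in Springer theory by Grinberg [G98], in induction theorems by Treumann [T08], and in mixed characteristic by Kountouridis [K26]. In §3 they are applied to elements of $p$-power order, which become unipotent on reduction.

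**6.3.** The passage from characteristic $0$ to characteristic $p$ in (A) is uniform, but the proof of (B) is case by case. For exceptional types we rely on [S85] and on the tables of [L20], which were obtained by computer. No further machine computation is used. Blocks other than the principal one are not treated here in bad characteristic.
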